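# Optimal Orthogonal Drawings of Planar Graphs with Few Degree-4 Vertices in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Didimo, Liotta, Ortali, and Patrignani showed that a planar graph of maximum degree three can be drawn orthogonally with the fewest bends, over all planar embeddings, in linear time. With vertices of degree four the problem is NP-hard. We solve it in $2^{O(k\log k)}n$ time for all $n$-vertex planar graphs of maximum degree four, where $k$ is the number of degree-4 vertices. The algorithm also allows each edge to have its own nondecreasing bend-cost function. For such costs, the Exponential Time Hypothesis rules out time $2^{o(k)}n^{O(1)}$. On graphs of bounded treewidth, the dependence on $k$ becomes polynomial.

## 1 Introduction

In a *planar orthogonal drawing*, vertices are distinct points, edges are polygonal lines with axis-parallel segments, and edges meet only at shared endpoints. Such drawings exist precisely for planar 4-graphs, where an *$h$-graph* is a graph of maximum degree at most $h$. Minimizing the number of bends is a basic problem of graph drawing.

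Tamassia [20] reduced the problem to minimum-cost flow when the embedding is fixed. When the embedding may be chosen, even the existence of a drawing without bends is NP-hard to decide [12]. For planar 3-graphs, Di Battista, Liotta, and Vargiu [7] gave a polynomial algorithm. After improvements in [6, 10], Didimo, Liotta, Ortali, and Patrignani [9] reached linear time, with at most one bend per edge for connected graphs other than $K_4$.

It is therefore natural to measure a planar 4-graph by its number $k$ of degree-4 vertices. Didimo and Liotta [8] minimize bends in $O(6^k n^4\log n)$ time. Recently, Ortali [18] obtained time $2^{O(k)}n$ for deciding whether a biconnected series-parallel graph has a drawing without bends. Bläsius, Rutter, and Wagner [4] and Bläsius, Lehmann, and Rutter [3] studied the more general problem in which each edge $e$ has a function $\mathrm{cost}_e:\mathbb N\to\mathbb R_{\ge0}\cup\{\infty\}$ of its number of bends, and the sum of these costs is to be minimized. The problem is polynomial for convex costs with a free first bend [4], and on series-parallel graphs for nondecreasing costs [3]. For costs in $\{0,\infty\}$, [3] gives an algorithm that is exponential only in the number of unbendable edges at degree-4 vertices and at least quadratic in $n$.

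We extend the linear bound of [9] to every fixed $k$ and to all nondecreasing costs. Evaluating, adding, and comparing costs take constant time.

**Theorem 1.** *Let $G$ be an $n$-vertex planar 4-graph with $k$ vertices of degree four and a nondecreasing cost function on each edge. A planar orthogonal drawing of minimum cost over all embeddings, if one of finite cost exists, can be computed in $(k+2)^{O(k+1)}\,n$ time.*

**Corollary 1.** *Within the same time, one can compute a bend-minimum drawing whose maximum number of bends per edge is least among all bend-minimum drawings.*

For $k=0$, the corollary returns a drawing with the guarantees of [9], since [9] proves that one exists. To our knowledge, no $f(k)\,n$ bound was known for planar 4-graphs, even for testing whether bends can be avoided. For general costs the linear bound is new already when $k=0$. Our factor in $k$ is larger than that of [8]; the gains are the optimal dependence on $n$ and the general costs. Two further results concern this factor.

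**Theorem 2.** *If $G$ has treewidth $t$, the problem of Theorem 1 can be solved in $(k+t+2)^{O(t)}\,n$ time.*

This gives time $(k+2)^{O(1)}n$ for partial 2-trees. It answers three questions in [18], which asks for a polynomial dependence on $k$, for an extension to partial 2-trees, and for bend minimization.

**Theorem 3.** *Unless the Exponential Time Hypothesis (ETH) fails, the problem of Theorem 1 cannot be solved in $2^{o(k)}n^{O(1)}$ time, even for triconnected graphs.*

The proof of Theorem 1 has three ingredients.

1. A condition on cycles tells which numbers of bends suffice. It is the cut condition of Tamassia's network, written as a generalization of the criterion of Rahman, Nishizeki, and Naznin [19]. We deduce that the turning along any part of a face can be kept within $k+13$. Bounded spirality plays a similar role for 3-graphs in [9, 10].
2. A decomposition along edge cuts of size at most three leaves pieces with few embeddings.
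3. In each piece we discard edges that lie on no obstructing cycle, which leaves treewidth $O(k+1)$. This step adapts Baker's layering [1]. The dynamic program that follows is in the spirit of Di Giacomo, Liotta, and Montecchiani [11].

Section 2 fixes notation and Section 3 outlines the proof. Sections 4–7 supply the ingredients and prove Theorem 2. Section 8 proves Theorem 3, and Section 9 lists open problems.

## 2 Preliminaries

**Graphs, cuts, and embeddings.** The input graph is simple. Components can be drawn separately, so we assume that it is connected and that $n\ge3$. Auxiliary graphs may have parallel edges. For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$. It is a *bond* if its two *sides*, $X$ and its complement, induce connected subgraphs.

A *rotation system* gives a cyclic order of the edges at each vertex. A *corner* is the gap between consecutive edges at a vertex; a leaf has one corner. A *dart* is an edge with a direction. We traverse each face keeping it on the left, and regard it as a cyclic sequence of darts and corners. A *stretch* is a run of consecutive elements of a face, none repeated.

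A connected graph with $n$ vertices, $m$ edges, and $\varphi$ faces satisfies $n-m+\varphi=2-2g$ for an integer $g\ge0$. The rotation system is a *planar embedding* if $g=0$. A *plane graph* has a planar embedding and a chosen external face. Put $\rho(f)=-4$ if $f$ is external and $\rho(f)=4$ otherwise.

**Orthogonal representations.** Let $\tau$ give integer labels to corners and darts. The *total* $\tau(A)$ of a stretch or face $A$ is the sum of its labels. The labeling is an *orthogonal representation* of a connected plane graph if:

- **R1.** The two darts of each edge have opposite labels.
- **R2.** Each corner has label at most 1, and the labels at a vertex $v$ sum to $2\deg(v)-4$.
- **R3.** Each face $f$ has total $\rho(f)$.

A corner $c$ stands for an angle of $(2-\tau(c))\,90^\circ$, and a dart label counts left bends minus right bends. Write $|\tau(e)|$ for the absolute label of either dart of $e$. A labeling is *$K$-bounded* if every stretch has total in $[-K,K]$.

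For any rotation system, R1 and R2 give
$$\sum_f\tau(f)=4m-4n=4(\varphi-2)+8g. \tag{1}$$

**Known results.** We use Fáry's and Whitney's theorems, linear-time planarity testing, and the following facts.

- **K1** [20]. Every orthogonal drawing yields a representation in which $|\tau(e)|$ is at most the number of bends of $e$. Every representation can be drawn with $|\tau(e)|$ bends on each edge $e$, in time linear in the number of vertices and bends.
- **K2** [19]. If a plane 3-graph has an orthogonal drawing without bends, one can be found in linear time.
- **K3** (see [17]). The 2-edge cuts of a connected bridgeless graph are represented by a cactus whose nodes are the 3-edge-connected components: two edges form a cut exactly when they lie on the same cycle of the cactus. Keeping one component, and replacing each cactus cycle through it by a single edge, gives a 3-edge-connected multigraph. The 3-edge cuts of a 3-edge-connected multigraph are pairwise noncrossing bonds, represented by the edges of a tree. The cactus and the tree can be computed in linear time.
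- **K4** [5, 15]. An $h$-outerplanar graph has treewidth $O(h)$. For an $N$-vertex graph of treewidth $t$, a tree decomposition of width $O(t)$ can be computed in $2^{O(t)}N$ time.

## 3 Structure of the Proof of Theorem 1

Throughout, $L=k+13$ and $K=L+4$.

**First ingredient: Budgets.** A *budget* is a function $\beta:E(G)\to\mathbb N$, and its cost is $\sum_e\mathrm{cost}_e(\beta(e))$. It is *feasible* for a plane graph if some representation is *within* $\beta$, meaning that $|\tau(e)|\le\beta(e)$ for all $e$. Costs are nondecreasing, so it suffices to find an embedding, an external face, and a feasible budget of minimum cost.

For a directed simple cycle $C$ and a vertex $v$ on it, let $\ell_C(v)$ count the edges that leave $v$ on the left of $C$. Put
$$w(C)=\sum_{v\in C}(1-\ell_C(v)).$$
Put $\rho(C)=4$ if the external face is on the right of $C$, and $\rho(C)=-4$ otherwise. Call $C$ *violated* if $\sum_{e\in C}\beta(e)+w(C)<\rho(C)$.

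**Theorem 4.** *Let $G$ be a connected plane 4-graph with $k$ vertices of degree four, and let $\beta$ be a budget.*

*(a) $\beta$ is feasible if and only if no directed cycle is violated.*

*(b) If $\beta$ is feasible, some representation within $\beta$ is $L$-bounded.*

*(c) If $\beta$ is feasible, a representation within $\beta$ can be computed in $O\big((k+1)(n+\sum_e\beta(e))\big)$ time.*

**Second ingredient: Prime pieces.** Consider a bond with at most three edges and at least two vertices on each side. *Splitting* along it produces two graphs, each obtained by contracting one side to a new vertex and deleting loops. The new vertices are *twin markers*. Repeated splitting produces *pieces*, which form a tree whose edges are the pairs of twins. A connected graph is *prime* if it cannot be split.

**Theorem 5.** *In $O(n)$ time, $G$ can be split into prime pieces of total size $O(n)$. A prime piece $P$ has $O(6^k)$ planar embeddings, which can be listed in $O(6^k|P|)$ time.*

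**Third ingredient: Optimizing over the pieces.** Using the first two ingredients, we prove the following.

**Theorem 6.** *In $(k+2)^{O(k+1)}n$ time, one can compute a planar embedding of $G$, an external face, and a feasible budget $\beta\le K$ whose cost is the minimum cost of a drawing of $G$, or detect that this minimum is infinite.*

**Proof of Theorem 1 and Corollary 1.** Apply Theorem 6, then Theorem 4(c), then K1. The last two steps take $O((k+1)^2n)$ time.

For the corollary, run the algorithm for $h=0,\dots,L$, with $\mathrm{cost}_e(b)=b$ for $b\le h$ and $\mathrm{cost}_e(b)=\infty$ for $b>h$. By Theorem 4(b), the run with $h=L$ attains the minimum number of bends. Return the drawing for the least $h$ that attains it. ∎

## 4 Budgets and Cycles: Proof of Theorem 4

Subdivide each edge $e$ with $\beta(e)$ vertices. Each new vertex may turn by $-1$, $0$, or $1$, and adds 1 to $w(C)$ for every cycle $C$ through it. Stretches of the original graph correspond to stretches of the subdivision. Hence we may assume that $\beta=0$.

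### 4.1 Proof of (a)

Put $y(c)=1-\tau(c)$. A representation without bends is a nonnegative integer function $y$ on corners with sum $4-\deg(v)$ at each vertex $v$, and sum $|f|-\rho(f)$ in each face $f$, where $|f|$ counts corners.

Take any straight-line drawing of the plane graph, and let $z(c)$ be the angle at $c$, measured in right angles, minus 1. The real function $z$ has the required vertex sums and face sums. Let $\Lambda(C)$ be the set of corners at vertices of $C$ that lie on its left. The left turn of $C$ at $v$ equals $1-\ell_C(v)$ minus the sum of $z$ over the corners of $\Lambda(C)$ at $v$. The turns along $C$ sum to $\rho(C)$, so
$$z(\Lambda(C))=w(C)-\rho(C). \tag{2}$$
If the drawing is orthogonal, then $z\ge0$, and no cycle is violated.

Conversely, suppose that no cycle is violated. For a set $A$ of faces, let $U$ be the set of vertices all of whose corners are in faces of $A$. By the supply–demand form of Hall's theorem, $y$ exists provided that $z(A)-z(U)\ge0$ for every $A$. This difference is the sum of $z$ over the corners of $A$ at vertices outside $U$.

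Call a dart a *boundary dart* if its left face is in $A$ and its right face is not. Incoming and outgoing boundary darts alternate around each vertex. So the boundary darts decompose into directed simple cycles $C_1,\dots,C_q$. A vertex outside $U$ that has a corner in $A$ is of one of two kinds.

- It meets two boundary darts. One cycle passes through it, and the corners on the left of that cycle are exactly its corners in $A$.
- It meets four boundary darts. Then it has degree four, so $z$ sums to zero at it. Two cycles pass through it. The corners on their left, counted with multiplicity, are its two corners in $A$, possibly together with one more copy of all four corners.

Thus $z(A)-z(U)=\sum_i z(\Lambda(C_i))$, which is nonnegative by (2).

### 4.2 Proof of (b)

We add a frame to each face and apply (a). Subdivide each edge with a *midpoint*. In a face $f$ with darts $d_1,\dots,d_q$, draw a path $z_1\dots z_q$ parallel to the boundary. Join $z_i$ to the midpoint of $d_i$ by a *spoke* that arrives from the left of $d_i$.

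This divides $f$ into faces $f_1,\dots,f_q$, where $f_i$ lies between spokes $i$ and $i+1$ for $i<q$. Attach leaves inside $f_q$ until every $z_i$ has degree four. If $f$ is external, make $f_q$ external. Call the resulting plane graph $G^+$. Give each spoke the budget $M=\lceil k/2\rceil+4$, and every other edge the budget 0.

A cycle without spokes is a cycle of $G$. Midpoints contribute 0 to its value of $w$, so it is not violated.

Now let a cycle use $s>0$ spokes; then $s\ge2$. The ends of these spokes contribute at least $-2s$ to $w$. Every other midpoint or vertex $z_i$ on the cycle contributes 0. The vertices of $G$ contribute at least $-k$ in total. The budget of the cycle plus its value of $w$ is therefore at least $s(M-2)-k\ge4$.

By (a), $G^+$ has a representation $\tau$ within its budget. Edges of $G$ pass straight through their midpoints, so $\tau$ restricts to a representation of $G$ without bends.

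Let $c_i$ be the corner between $d_i$ and $d_{i+1}$, and let $\sigma_i$ be the label of spoke $i$ directed towards $z_i$. For $i<q$, the face $f_i$ has four corners at degree-4 vertices of the frame, each labeled 1. Condition R3 gives
$$\tau(c_i)=\sigma_i-\sigma_{i+1}.$$
Hence a stretch of $f$ that avoids $c_q$ has absolute total at most $2M$. Any other stretch is the complement of such a stretch, possibly empty, and has absolute total at most $2M+4\le L$.

### 4.3 Proof of (c)

Replace each degree-4 vertex by an 8-cycle bounding a new face, and attach its four edges to alternate vertices of this cycle. The resulting plane 3-graph has a drawing without bends: in a drawing of $G$, replace each degree-4 vertex by a small square. Compute such a drawing by K2.

Keep the resulting labels at the vertices of $G$ of degree at most three, and give label 1 to the corners at degree-4 vertices. Each of these $4k$ corners replaces three corners with labels in $\{-1,0,1\}$. Thus $y=1-\tau$ is nonnegative and has the correct vertex sums, and the absolute errors of its face sums add up to at most $16k$.

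Compare $y$ with a correct solution, which exists. Flow decomposition shows that, while there is an error, the vertex–face incidence graph has a path from a face with a surplus to a face with a deficit that leaves faces only through corners with $y>0$. Find such a path by breadth-first search and move one unit along it. After $O(k)$ searches, all sums are correct. ∎

## 5 Prime Pieces: Proof of Theorem 5

### 5.1 Computing the pieces

Each piece has at least three vertices, and splitting preserves $\sum_P(|V(P)|-2)$. So the total size is $O(n)$. A graph with three vertices is prime, and so is a graph in which one vertex meets every edge. We set such pieces aside when they appear.

There are four rounds, each taking linear time. A bond with a single vertex on one side is always skipped.

*Round 1.* Split along the bridges. Each remaining piece is a 2-edge-connected component with pendant vertices. A vertex $v$ with pendant neighbors has at most three edges in the component, so it is not a cutvertex of the component. Split off $v$ with its pendant neighbors. The remaining pieces are bridgeless.

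*Round 2.* Compute the cactus of K3. For each cactus cycle and each node on it, split along the two edges of the cycle at that node. These bonds do not cross. Split every piece that is a cycle into triangles. Each remaining piece is a 3-edge-connected multigraph $Q$ with some edges subdivided once. It has no loops, since its degrees are at most four and $Q$ has at least two vertices.

*Round 3.* Assign each subdivision vertex to one of its neighbors. This lifts the 3-edge cuts of $Q$ to noncrossing bonds of the piece. Using the tree of K3, split along those that have at least two vertices of $Q$ on each side. Each piece is now a 3-edge-connected multigraph $Q'$ with some edges subdivided once, and every 3-edge cut of $Q'$ surrounds a single vertex.

*Round 4.* While a subdivision vertex has a neighbor of degree three, split off these two vertices. In the remaining piece, this just removes the subdivision.

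Consider a bond with at most three edges in a remaining piece. If one side has no vertex of $Q'$, it is a single subdivision vertex. Otherwise the bond induces a 3-edge cut of $Q'$, which surrounds a vertex of degree three. No edge at that vertex is subdivided, so the vertex is alone on its side. Thus the piece is prime.

### 5.2 Listing the embeddings

Let $P$ be prime. We may assume that it has at least six vertices. Suppose that at most three edges leave some pair of adjacent vertices. Each component of the rest of $P$ is a side of a bond with at most three edges, so it is a single vertex. Then $P$ has at most five vertices, a contradiction.

It follows that $P$ has no leaves, and that each degree-2 vertex has two distinct neighbors of degree four. Smooth the degree-2 vertices to obtain a loopless graph $P'$. It is 3-edge-connected, since a smaller cut would give a bond of $P$ with at most two edges and a vertex of degree at least three on each side.

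Markers have degree at most three, so $P'$ has at most $k$ vertices of degree four. Try all of the at most $6^k$ choices of cyclic orders at them. Replace each by a 4-cycle, attaching its edges in the chosen order.

One such replacement, at $v$, preserves 3-edge-connectivity. Indeed, a new cut with at most two edges would consist of two edges of the 4-cycle. Take a side containing at most two vertices of the cycle. Its other vertices would have been joined to the rest of the old graph by at most two edges, both at $v$.

The final graph is cubic and 3-edge-connected with at least four vertices, hence simple and triconnected. It has at most two planar embeddings, which we find in linear time. Contracting the 4-cycles and restoring the degree-2 vertices yields all planar embeddings of $P$. ∎

## 6 Bounded Treewidth: Proof of Theorem 2

We state the dynamic program in a form that also serves Section 7. Its input consists of:

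- a connected loopless $N$-vertex multigraph $Q$ of maximum degree at most four and treewidth $t$;
- a vertex set $Z$ and a number $j\in\{0,1\}$;
- for each vertex, a list of *options*, each consisting of a cyclic order, corner labels in $[-K,K]$, and a cost;
- for each edge, a cost for each of its possible labels in $[-K,K]$.

An *assignment* selects an option at each vertex and dart labels satisfying R1. Its cost is the sum of the selected costs. It is *valid* if exactly $j$ faces have total $-4$, these faces avoid $Z$, and all other faces have total 4.

**Lemma 1.** *In $(K+t)^{O(t)}N$ time, one can find a valid assignment that costs no more than any $K$-bounded valid assignment, or correctly report that no $K$-bounded valid assignment has finite cost.*

*Proof.* Compute a tree decomposition by K4. Attach each vertex of $Q$ as a leaf to a bag containing it, remove branches without such leaves, and make the tree binary. Let $X$ be the set of vertices below a node. Every edge of $\delta(X)$ has an end in the bag of that node, so $|\delta(X)|=O(t)$.

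A *partial assignment* on $X$ selects options at the vertices of $X$ and labels on the edges inside $X$. It determines some complete faces. For each edge of $\delta(X)$, it also determines the stretch that starts just after entering $X$ along that edge and stops just before leaving $X$. Its *state* records, for each such stretch, the exit edge, the total, and whether the stretch meets $Z$. It also records the number of complete faces of total $-4$.

We keep a partial assignment only if its recorded totals are in $[-K,K]$ and its complete faces do not contradict validity. There are $(K+t)^{O(t)}$ states, and we store a cheapest kept partial assignment for each, using pointers to the children.

At an inner node, try all pairs of states of the children and all labels on the $O(t)$ edges between their sets. Concatenating stretches determines the new state and the total of every newly completed face. The result depends on the children only through their states. The restrictions of a $K$-bounded valid assignment pass all tests, so induction proves the lemma. ∎

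For Theorem 2, take $Q=G$, $Z=\emptyset$, and $j=1$. Allow all options satisfying R2, at cost zero, and charge $\mathrm{cost}_e(|\tau(e)|)$ for each edge. The face totals of a valid assignment sum to $4(\varphi-2)$, so (1) gives $g=0$. A valid assignment is therefore a planar embedding with an orthogonal representation. By Theorem 4(b), some optimal representation is $K$-bounded. Lemma 1 and K1 finish the proof. ∎

## 7 Optimizing over the Pieces: Proof of Theorem 6

Compute the pieces by Theorem 5 and root their tree. Each non-root piece $P$ has a *parent marker* $p$, and all other markers are *child markers*. Put $P^-=P-p$. For the root piece, put $P^-=P$ and let $p$ be any vertex. The graph $P^-$ is connected. Every edge of $G$ belongs to $P^-$ for exactly one piece $P$, its *owner*.

Each vertex $x$ of $P$ represents a connected set $V_x\subseteq V(G)$. An original vertex represents itself, and a marker represents the original vertices beyond it in the tree. These sets partition $V(G)$. We call $x$ the *image* in $P$ of the vertices of $V_x$. The *weight* of $x$ is the number of degree-4 vertices in $V_x$. The weights in each piece sum to $k$, and all weights are obtained from subtree sums in linear time.

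In a planar embedding, the edges of a bond are those crossed by a simple closed curve. Cutting and gluing along these curves shows that planar embeddings of $G$ correspond to families of planar embeddings of the pieces in which twins have opposite cyclic orders. Each piece arises from $G$ by shrinking disjoint disks, one around each set $V_x$.

### 7.1 Reducing the treewidth of a piece

Fix a planar embedding of $P$. The *level* $\lambda(x)$ of a vertex is half its distance from $p$ in the vertex–face incidence graph. Levels on a common face differ by at most one. Let $k[a,b]$ be the total weight of the vertices with level in $[a,b]$.

Call an integer $i$ *blocked* if there are integers $a\le i<b$ with $b-a\le4k[a,b]$. **At most $8k$ integers are blocked.** To see this, consider all real intervals $[a,b]$ satisfying the inequality, and take a minimal subfamily with the same union. No point lies in three of its intervals. Their lengths therefore sum to at most $4\cdot2k$, and their union contains $[i,i+1]$ for every blocked $i$.

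List the unblocked positive multiples of 10 in increasing order, and place them alternately in sets $S_0$ and $S_1$. Fix an *index* $s\in\{0,1\}$.

- A vertex $x$ is *unsafe* if $|\lambda(x)-i|\le4$ for some $i\in S_s$, and *safe* otherwise.
- $B_s$ is the set of edges between levels $i$ and $i+1$, over all $i\in S_s$.
- $F_P$ is a maximal subset of $B_s$ for which $P^--F_P$ is connected.

To *snip* an edge $uv$ is to replace it by two pendant edges, called *stubs*, which take its places at $u$ and $v$. Let $P_s$ be obtained from $P$ by snipping $F_P$. All these objects can be computed in $(k+2)^{O(1)}|P|$ time.

**Lemma 2.** *(a) $P_s$ has treewidth $O(k+1)$.*

*(b) Both ends of a snipped edge are unsafe. The faces through $p$ are the same in $P$ and $P_s$, and all their vertices are safe.*

*(c) For every face of $P$, some index makes all its vertices safe.*

*Proof.* Any $8k+2$ consecutive positive multiples of 10 include an element of $S_s$. So each component of $P^--B_s$ occupies $O(k+1)$ consecutive levels and is $O(k+1)$-outerplanar. By maximality, the edges of $B_s\setminus F_P$ are bridges of $P^--F_P$. Restoring $p$ and adding the stubs increases the treewidth by at most one. Now K4 gives (a).

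Part (b) holds because faces through $p$ have levels at most 1. If (c) failed, an element of $S_0$ and an element of $S_1$ would differ by at most $4+1+4<10$. ∎

The next lemma shows that snipping loses no constraint when the external face is in a safe position.

**Lemma 3.** *Let $G$ be plane, let $P$ have the induced embedding, and fix $s$. Suppose that some vertex $v$ of the external face has a safe image in $P$. Then, for every budget, no violated cycle of $G$ contains an edge of $B_s$.*

*Proof.* Suppose that a violated cycle $C$ contains an edge between levels $i$ and $i+1$, with $i\in S_s$. Let $k_C$ count the degree-4 vertices of $C$, and let $r(C)$ count the edge ends that leave $C$ on its right. Then
$$w(C)=r(C)+\sum_{u\in C}(3-\deg(u))\ge r(C)-k_C. \tag{3}$$
Violation implies $w(C)\le3$, so $r(C)\le k_C+3$.

Markers have degree at most three, so $C$ enters each set $V_x$ at most once. Its image is therefore a simple cycle $C'$ of $P$, possibly of length two.

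We claim that $r(C')\le r(C)$. Suppose that an edge leaves a marker $x$ on the right of $C'$. Follow that edge into the connected set $V_x$, and continue inside $V_x$ until first meeting $C$. This path reaches $C$ from the right, at a vertex of $V_x$. Different markers give different edge ends, which proves the claim.

The right edge ends divide $C'$ into at most $\max\{1,r(C')\}$ paths, each running along one face. If $a$ and $b$ are the least and greatest levels on $C'$, then
$$a\le i<b,\qquad b-a\le k_C+3.$$
If $k_C\ge1$, then $b-a\le4k_C\le4k[a,b]$. This makes $i$ blocked, a contradiction.

Hence $k_C=0$, $r(C')\le3$, and $b-a\le3$. By (3), $w(C)\ge0$, so violation forces $\rho(C)=4$. The external face is thus on the right of $C$, and the image $x$ of $v$ lies on $C'$ or on its right.

In the latter case, let $Y$ be the component of $P-V(C')$ containing $x$. All edges of $\delta(Y)$ leave $C'$ on its right, so there are at most three. The complement of $Y$ is connected and has at least two vertices. Since $P$ is prime, $Y=\{x\}$, and $x$ is adjacent to $C'$.

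In both cases $|\lambda(x)-i|\le4$. So $x$ is unsafe, a contradiction. ∎

### 7.2 Local and global solutions

A *local solution* of $P$ consists of a planar embedding, an index $s$, and a valid assignment of $P_s$ as in Section 6, with either value of $j$ and the following data.

- $Z$ consists of the unsafe vertices and the parent marker, if there is one.
- All options use the cyclic orders of the chosen embedding.
- At vertices other than markers, the labels satisfy R2. At an unsafe child marker $x$, they sum to $2\deg(x)-4$. At other markers they are arbitrary in $[-K,K]$.
- Stubs and edges at the parent marker have label 0 and cost 0. Any other edge $e$ costs $\mathrm{cost}_e(|\tau(e)|)$.

The cost of the local solution is the cost of its edges plus $\sum_{e\in F_P}\mathrm{cost}_e(0)$.

Suppose that twins have opposite cyclic orders. The corner entered along $e$ and left along $e'$ at one twin *corresponds* to the corner entered along $e'$ and left along $e$ at the other. Two options *match* if their orders are opposite and the labels of corresponding corners sum to 4. A *global solution* selects a local solution for each piece so that all twins match. Its cost is the sum of the local costs.

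**Gluing.** Fix a planar embedding of $G$ and an index for each piece. Let $F=\bigcup_PF_P$, and let $G_F$ be obtained from $G$ by snipping $F$. This graph results from gluing the graphs $P_s$. Each $P^--F_P$ is connected. By induction, the part of $G_F$ beyond any child marker is connected, and so is $G_F$.

A parent marker is not a cutvertex of $P_s$, so each face has at most one corner at it. Gluing replaces a corner at a child marker by the face through the corresponding corner of its twin, omitting that corner and its two darts. Recursively, each corner at a child marker *expands* to a stretch of $G_F$. Each face of $P_s$ that avoids the parent marker expands to a face of $G_F$. Every face of $G_F$ *arises* in this way from exactly one piece.

For a face $o$ of $G_F$ and a piece $P$, exactly one of the following holds.

- **(A)** $o$ arises from $P$. The images of the vertices of $G$ on $o$ are the vertices of $P$ on the corresponding face of $P_s$.
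- **(B)** $o$ arises from a piece beyond a child marker $x$ of $P$. We say that $o$ lies *inside* $x$. All the images equal $x$.
- **(C)** Neither holds. All the images lie on faces through the parent marker, so they are safe by Lemma 2(b).

**Lemma 4.** *Let $\tau$ be an orthogonal representation of $G_F$, and let $x$ be a child marker of degree $d$. The totals of the expansions of its corners sum to $2d+4$ if the external face lies inside $x$, and to $2d-4$ otherwise.*

*Proof.* The part of $G_F$ beyond $x$ is connected and occupies a disk. If it has $n'$ vertices and $m'$ edges, then $\varphi'=m'-n'+1$ faces lie inside $x$. By R1 and R2, the labels of its corners and darts sum to
$$4m'+2d-4n'=4\varphi'+2d-4.$$
These elements are partitioned into the $\varphi'$ faces and the $d$ expansions. Subtract the face totals given by R3. ∎

**Lemma 5.** *A global solution determines a planar embedding of $G$, an external face, and a feasible budget $\beta\le K$ of the same cost.*

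*Proof.* Glue the embeddings. Give each corner of $G_F$ the label from the piece containing its vertex, and each dart the label from its owner. Then R1 and R2 hold.

Faces through parent markers have total 4, and twins match. By induction from the leaves, the label of each corner at a child marker equals the total of its expansion. Thus every face of $G_F$ has total $\pm4$. By (1), exactly one face $o$ has total $-4$. We obtain an orthogonal representation $\tau$ of $G_F$ with external face $o$.

Every vertex of $G$ on $o$ has a safe image in every piece. In case (A), this holds because a face of total $-4$ avoids $Z$. In case (B), the labels at $x$ sum to $2\deg(x)+4$ by Lemma 4, so $x$ is safe. Case (C) is automatic. By Lemma 2(b), $o$ contains no stub, so it is a face of $G$. Make it external.

Set $\beta(e)=0$ for $e\in F$, and $\beta(e)=|\tau(e)|$ otherwise. This budget has the cost of the global solution. A cycle avoiding $F$ has the same values of $w$ and $\rho$ in $G$ as in $G_F$, so it is not violated, by Theorem 4(a) for $G_F$. A cycle meeting $F$ is not violated, by Lemma 3. Theorem 4(a) for $G$ shows that $\beta$ is feasible. ∎

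**Lemma 6.** *If $G$ has a drawing of finite cost $W$, there is a global solution of cost at most $W$ whose assignments are all $K$-bounded.*

*Proof.* Give the pieces the embeddings induced by the drawing, and let $o$ be its external face. In each piece, the images of the vertices of $o$ lie on a common face. By Lemma 2(c), choose an index that makes them all safe. No edge of $o$ is snipped, so $o$ is also a face of $G_F$.

Erase the middle of each edge of $F$, leaving two straight stubs. This gives a drawing of $G_F$, which still has $k$ vertices of degree four. By Theorem 4(b), $G_F$ has an $L$-bounded representation $\tau$ with straight stubs and with no more bends on any other edge than in the drawing.

Label each $P_s$ as follows. Corners at vertices other than markers, and owned edges, keep their labels from $\tau$. A corner at a child marker receives the total of its expansion. A corner at the parent marker receives 4 minus the label of the corresponding corner. Edges at the parent marker receive 0.

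Twins match, and faces through the parent marker have total 4. Every other face has the total of its expansion. A face of total $-4$ expands to $o$, so its vertices are safe. The face $o$ lies inside no unsafe child marker, so Lemma 4 gives the required sums at these markers. We therefore have a global solution of cost at most $W$.

A stretch avoiding the parent marker has the total of a stretch of $G_F$, which is at most $L$ in absolute value. A stretch through the parent marker is the complement of such a stretch in a face of total 4. Hence all assignments are $K$-bounded. ∎

### 7.3 The algorithm

Process the pieces from the leaves to the root. For each non-root piece $P$ and each of the $O(K^3)$ options $\omega$ at its parent marker, we store matching local solutions for $P$ and its descendants that use $\omega$, together with their total cost.

To compute this entry, try every planar embedding of $P$ consistent with $\omega$, both indices, and both values of $j$. Apply Lemma 1 to $P_s$, with $\omega$ as the only option at the parent marker. An option at a child marker costs the value stored for the matching option of its twin, or $\infty$ if there is none. Add $\sum_{e\in F_P}\mathrm{cost}_e(0)$ and keep the cheapest result. Treat the root in the same way, without $\omega$.

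By induction, we obtain a global solution that costs no more than any global solution with $K$-bounded assignments. By Lemma 6, its cost is at most the optimum. By Lemma 5, it yields a feasible budget of that cost, which is therefore optimal. If no solution of finite cost is found, Lemma 6 shows that the optimum is infinite.

Each piece needs $O(6^kK^3)$ calls to Lemma 1. By Lemma 2(a), each call takes $(k+2)^{O(k+1)}|P|$ time. The pieces have total size $O(n)$, which proves Theorem 6. ∎

## 8 The Lower Bound: Proof of Theorem 3

Under ETH, one cannot decide in $2^{o(N)}$ time whether a graph $J$ on $\{1,\dots,N\}$ has an independent set of a given size $\alpha\le N$ [13]. As in [12, 14], we pass through a planar flow problem. Its layout follows the style of grid tiling reductions [16].

**A flow problem.** Let $h=3N+2$. Build a plane digraph $D$ whose nodes are $S$, $T$, and the *cells* $(i,j)\in\{1,\dots,h\}^2$. A cell has arcs to those of $(i+1,j)$, $(i,j+1)$, and $(i+1,j+1)$ that exist. Add arcs from $S$ to every cell with a coordinate 1, from every cell with a coordinate $h$ to $T$, and from $S$ to $T$. The underlying graph is a simple triangulation. The height function
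$$\pi(S)=0,\qquad \pi(i,j)=i+j,\qquad \pi(T)=2h+1$$
increases along every arc.

For $1\le p,q\le N$, put $A_{pq}=(2p+q,\,p+2q)$ and $B_{pq}=A_{pq}+(1,1)$. The *wire* $H_q$ is the following path. It goes from $S$ to $(1,2q+1)$ and then horizontally to $A_{1q}$. It continues through $B_{1q},A_{2q},B_{2q},\dots,B_{Nq}$, then horizontally to the column $i=h$, and finally to $T$. The wire $V_q$ is its mirror image in the diagonal.

The values $(2i-j,\,2j-i)$ are $(3p,3q)$ at $A_{pq}$ and $(3p+1,3q+1)$ at $B_{pq}$. The cells of $H_q$ before $A_{1q}$ satisfy $2i-j<3<2j-i$ and $i\le N+1$. Those after $B_{Nq}$ satisfy $2j-i<3N+1<2i-j$ and $j\ge N+3$. These inequalities and their mirror images show that wires of the same kind share no cell, and that $H_q$ and $V_p$ share exactly the cells $A_{pq}$ and $B_{pq}$.

Give each arc a list of permitted flow values:

| Arc | List |
|---|---|
| $A_{pp}B_{pp}$ | $\{0,3\}$ |
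| $A_{pq}B_{pq}$ with $pq\in E(J)$ | $\{0,1,2\}$ |
| any other $A_{pq}B_{pq}$ | $\{0,1,2,3\}$ |
| any other arc of some $H_q$ | $\{0,1\}$ |
| any other arc of some $V_p$ | $\{0,2\}$ |
| all remaining arcs | $\{0\}$ |

A value in $\{0,1,2,3\}$ is uniquely a sum of an element of $\{0,1\}$ and an element of $\{0,2\}$. So a permitted $S$–$T$ flow sends 0 or 1 along each entire wire $H_q$, and 0 or 2 along each entire wire $V_p$. It uses $H_p$ exactly when it uses $V_p$, and the indices it uses are independent in $J$. Conversely, every independent set gives such a flow. Thus a permitted flow of value $3\alpha$ exists exactly when $J$ has an independent set of size $\alpha$.

For a cell $a$, put $\sigma(a)=3-\mathrm{outdeg}(a)$. This is nonzero only at neighbors of $T$, and $\sum_a\sigma(a)=2h$. Add $\sigma(a)$ to every entry in the list of the arc $aT$. The equivalent question is now whether there is a permitted flow with net outflow $\sigma(a)$ at each cell and inflow $2h+3\alpha$ at $T$.

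**The drawing instance.** Take the dual of $D$, a triconnected cubic plane graph, and put $k=2h+3\alpha+4$. Subdivide the edge dual to $ST$ with $k$ vertices, and the edge dual to the arc from $S$ to $(1,1)$ with $2k$ vertices. Inside the face $S$, add $2k$ noncrossing *chords* that join each vertex of the first group to two vertices of the second, using each vertex of the second group once. Call the result $G$.

Each chord can be inserted by joining a new subdivision vertex of an edge to a vertex not on that edge, or to a new subdivision vertex of another edge. These operations preserve triconnectivity [2]. Thus $G$ has a unique planar embedding up to reflection. It has $O(N^2)$ vertices, of which $k=O(N)$ have degree four. Its faces are the cells, $T$, and the *low* faces into which $S$ was divided, which get height 0.

Chords cost nothing. Every other edge $e$ inherits the list $\Lambda_e$ of its dual arc; the subdivided edges have the list $\{0\}$. If $e$ separates faces $f$ and $g$ with $\pi(f)<\pi(g)$, put
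$$\mathrm{cost}_e(b)=(\pi(g)-\pi(f))\,b+\begin{cases}0& b\in\Lambda_e,\\ 1& b\notin\Lambda_e.\end{cases}$$
This function is nondecreasing.

**Correctness.** Let $\tau$ be a representation. Regard the label $x(e)$ of the dart with the lower face $f$ on its left as a flow from $f$ to $g$. Orient the chords arbitrarily for this purpose. If $\gamma(f)$ is the sum of the corner labels of $f$, then R3 says that $f$ has net outflow $\rho(f)-\gamma(f)$. Therefore the cost of $\tau$ is at least
$$\sum_e(\pi(g)-\pi(f))\,x(e)=\sum_f\pi(f)(\gamma(f)-\rho(f)).$$

A degree-4 vertex has labels $1,1,1,1$. A degree-3 vertex has labels $1,1,0$ and a unique highest incident face. Let $\gamma_0$ be the value of $\gamma$ when every label 0 is placed in that highest face. The cost is then at least
$$W=\sum_f\pi(f)(\gamma_0(f)-4).$$
Equality holds exactly when the corner labels are placed in this way, the external face is low, and $x(e)\in\Lambda_e$ for every edge other than a chord.

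In $D$, the outgoing arcs of a cell $a$ are consecutive, and $a$ has an incoming arc. So $a$ fails to be highest in exactly $\mathrm{outdeg}(a)+1$ of its triangles. This gives $4-\gamma_0(a)=\sigma(a)$. Also $\gamma_0(T)-4=k-4=2h+3\alpha$. A representation of cost $W$ therefore yields the required flow.

Conversely, given the flow, choose corner labels as above, use the flow values as dart labels, and make a low face external. Condition R3 holds at the cells and at $T$. The low faces and the chords form a path in the dual. Choose the chord labels successively so that R3 holds at all low faces but the last. By (1), it holds there too. The resulting representation has cost $W$.

An algorithm with running time $2^{o(k)}n^{O(1)}$ would thus solve the independent set instance in $2^{o(N)}$ time, contradicting ETH. ∎

## 9 Conclusions and Open Problems

Optimal orthogonal drawings over all embeddings can be computed in linear time for every fixed number of degree-4 vertices and for all nondecreasing bend costs. The following questions remain open.

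1. Theorems 1 and 3 differ by a factor $\log k$ in the exponent. Is time $2^{O(k)}n$ attainable?
2. The costs used for Theorem 3 are not convex. Can the plain number of bends be minimized in $2^{o(k)}n^{O(1)}$ time?
3. Does bend minimization have a kernel of size polynomial in $k$ that can be computed in linear time?
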